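# Orbifolds and braided fusion categories without the split property

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathcal B$ be a fusion subcategory of the representation category of a completely rational conformal net. Assume that its centralizer embeds in a modular category which is realized, together with its reverse, by completely rational nets. We construct a strongly additive Möbius covariant net whose whole representation category is $\mathcal B$ and whose $\mu$-index is $\dim\mathcal B/\dim Z_2(\mathcal B)$, where $Z_2(\mathcal B)$ is the Müger center. This applies to every group-theoretical braided fusion category, to the untwisted representations of every completely rational orbifold, and to every unitary braided fusion category whose quantum double comes from a completely rational net.

## §1. Introduction

A completely rational net is one which is split, strongly additive and of finite $\mu$-index. Its representations form a unitary modular category of dimension $\mu$ [KLM]. Xu proved in [X1] that finite orbifolds preserve complete rationality and always have twisted representations. This leads to the inverse question: which unitary braided fusion categories are the representation categories of nets?

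Evans and Gannon realized all twisted group doubles by orbifolds [EG]. Bischoff realized the doubles of subfactors of index less than $4$ [B], and the Haagerup double was obtained recently (cf. [H], [DJX]). Li and Liu realized the modular subcategories of the lattice, affine and unitary Virasoro categories by vertex operator algebras, and asked whether realizability always passes to modular subcategories [LL]. All these categories are modular, as complete rationality demands.

In this paper we keep the axioms of [X1], strong additivity and finite $\mu$-index, but drop the split property. The main result, Th. 3.6, shows that one can then cut the representation category down to a prescribed fusion subcategory $\mathcal B$, provided the centralizer of $\mathcal B$ is *reversible* (§3.1). The subcategory may be degenerate. Every irreducible positive energy representation of the new net belongs to $\mathcal B$, and the index formula of [KLM] is replaced by
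$$\mu=\dim\mathcal B/\dim Z_2(\mathcal B).$$
In particular all group-theoretical braided fusion categories occur, including those without a minimal modular extension. Moreover, in this class of nets the realization problem for arbitrary unitary braided fusion categories reduces to the problem for quantum doubles posed in [K], Problem 3.23.

This falls short of the reconstruction conjecture, which asks for a completely rational net for every unitary modular category. Our nets contain an infinite tensor product of nets and are not claimed to be split or diffeomorphism covariant. They cannot be split when $\mathcal B$ is degenerate. Also, every category we obtain is a subcategory of one that is already realized.

The basic step of the construction is the Longo–Rehren extension [LR]. When the centralizer of $\mathcal B$ is modular and its reverse is itself realized, one such step removes it; this is the cancellation used in [LL] (cf. [FFRS]). In general each step creates new unwanted sectors, and we push these off to infinity. The device is a form of Eilenberg's swindle, and it resembles the layer constructions of three dimensional topological phases [JQ]. Infinite tensor products have long been a source of nets which are not split (cf. [DL], [CW]). The work here lies in determining all representations of the limit and its $\mu$-index.

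§2.1 and §2.2 fix notation and recall the two-interval inclusion. In §2.3 we study one gluing step. The net is constructed in §3.1, its representations are classified in §3.2, and its $\mu$-index is computed in §3.3. §4 contains examples and questions.

## §2. Gluing completely rational nets

### §2.1. Nets and their representations

By a *net* we mean an irreducible conformal precosheaf as in §2.2 of [X1], that is, a local Möbius covariant net on $S^1$ with positive energy and a unique vacuum vector $\Omega$. We write $\mathbf G$ for the universal cover of the Möbius group.

Representations act on separable Hilbert spaces, so they are locally normal. *Covariant* means $\mathbf G$-covariant with conformal Hamiltonian $L_0\ge0$. The covariant representations of finite index form a unitary braided tensor category $\mathrm{Rep}(\mathcal A)$. We fix a point $\infty\in S^1$ and realize its objects as endomorphisms localized in bounded intervals of $\mathbb R=S^1\setminus\{\infty\}$. Subcategories are full, and equivalences are unitary and braided.

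For a braided fusion category $\mathcal S$ put $\dim\mathcal S=\sum_y d_y^2$. Here and below, sums over a category run over its simple objects. Let $\mathcal S^{rev}$ denote $\mathcal S$ with the reversed braiding, and let $\mathcal S'$ denote its centralizer in an ambient category. The Müger center is $Z_2(\mathcal S)=\mathcal S\cap\mathcal S'$. We write $Y_{\lambda y}$ for Rehren's monodromy matrix, normalized by $Y_{1y}=d_y$.

We use the following known facts.

**(R1)** ([KLM], [GL]) Let $\mathcal A$ be completely rational. Every representation of $\mathcal A$ is a direct sum of irreducible ones, and these are covariant and of finite index. The category $\mathrm{Rep}(\mathcal A)$ is modular of dimension $\mu_{\mathcal A}$. For two such nets, $\mathrm{Rep}(\mathcal A\otimes\mathcal P)=\mathrm{Rep}(\mathcal A)\boxtimes\mathrm{Rep}(\mathcal P)$.

**(R2)** ([M1]) If $\mathcal S$ is a fusion subcategory of a modular category $\mathcal C$, then $\mathcal S''=\mathcal S$ and $\dim\mathcal S\cdot\dim\mathcal S'=\dim\mathcal C$. For simple $\lambda\in\mathcal C$, the sum $\sum_{y\in\mathcal S}d_yY_{\lambda y}$ equals $d_\lambda\dim\mathcal S$ if $\lambda\in\mathcal S'$, and vanishes otherwise.

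In an irreducible covariant representation the implementation of $\mathbf G$ is unique, because $\mathbf G$ has no nontrivial characters. The spectrum of $L_0$ lies in $h+\mathbb Z_{\ge0}$ for some $h\geq 0$. The eigenvalue $0$ occurs only in the vacuum representation, with eigenspace $\mathbb C\Omega$.

### §2.2. The two-interval inclusion

Divide $S^1$ into consecutive intervals $I_1,\dots,I_4$, and take $\infty$ to be the common endpoint of $I_4$ and $I_1$. Put
$$E=I_1\cup I_3,\qquad E'=I_2\cup I_4,\qquad \mathcal A(E)=\mathcal A(I_1)\vee\mathcal A(I_3),\qquad \hat{\mathcal A}(E)=\mathcal A(E')'.$$
If $\mathcal A$ is strongly additive, then $\mathcal A(E)\subset\hat{\mathcal A}(E)$ is an irreducible subfactor, whose index is $\mu_{\mathcal A}$. When it has a normal conditional expectation $F$, this expectation is unique, and $\mu_{\mathcal A}^{-1}$ is the largest $c$ with $F(t)\ge ct$ for all $t\ge0$ [PP].

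Choose intervals $J_k$ with $\overline{J_k}\subset I_k$. For a simple object $\lambda$, let $\lambda^{(k)}$ be a representative localized in $J_k$. Choose isometries
$$\psi_\lambda\in\mathrm{Hom}(\mathrm{id},\lambda^{(1)}\bar\lambda^{(3)}),\qquad \psi'_\lambda\in\mathrm{Hom}(\mathrm{id},\lambda^{(2)}\bar\lambda^{(4)}).$$
Then $\psi_\lambda\in\hat{\mathcal A}(E)$ and $\psi'_\lambda\in\hat{\mathcal A}(E')$.

**(R3)** ([KLM], [I]) If $\mathcal A$ is completely rational, each $t\in\hat{\mathcal A}(E)$ has a unique expansion $t=\sum_\lambda a_\lambda\psi_\lambda$ with $a_\lambda\in\mathcal A(E)$. For a fusion subcategory $\mathcal S$,
$$\mathcal A(E)_{\mathcal S}:=\sum_{\lambda\in\mathcal S}\mathcal A(E)\psi_\lambda$$
is an intermediate subfactor containing $\mathcal A(E)$ with index $\dim\mathcal S$.

The coefficients satisfy $a_\lambda F(\psi_\lambda\psi_\lambda^*)=F(t\psi_\lambda^*)$, and $F(\psi_\lambda\psi_\lambda^*)$ is a scalar not smaller than $\mu_{\mathcal A}^{-1}$. Hence
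$$\|a_\lambda\|\le\mu_{\mathcal A}\|t\|.\tag{1}$$

**Lemma 2.1.** *Let $\mathcal A$ be completely rational and let $\mathcal S\subset\mathrm{Rep}(\mathcal A)$ be a fusion subcategory. Define*
$$\Phi_{\mathcal S}(t)=\frac1{\dim\mathcal S}\sum_{y\in\mathcal S}d_y^2\,\psi_y'^*\,t\,\psi'_y .$$
*Then $\Phi_{\mathcal S}(\sum_\lambda a_\lambda\psi_\lambda)=\sum_{\lambda\in\mathcal S'}a_\lambda\psi_\lambda$. The same holds with $(E,\psi)$ and $(E',\psi')$ interchanged.*

*Proof.* Since $\psi'_y$ commutes with $\mathcal A(E)$, it is enough to compute
$$\psi_y'^*\psi_\lambda\psi'_y=\psi_y'^*\,\lambda^{(1)}\bar\lambda^{(3)}(\psi'_y)\,\psi_\lambda=\psi_y'^*\,\bar\lambda^{(3)}(\psi'_y)\,\psi_\lambda .$$
The second equality holds because $\bar\lambda^{(3)}(\psi'_y)$ is localized to the right of $J_1$.

Let $u$ be a unitary transporting $\bar\lambda^{(3)}$ to the right of $J_4$. It is localized to the right of $J_2$, so
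$$\bar\lambda^{(3)}(\psi'_y)=u^*\psi'_yu=m\,\psi'_y,\qquad m=u^*\bar y^{(4)}(u).$$
Here $m$ is the monodromy of $\bar\lambda^{(3)}$ and $\bar y^{(4)}$, or its inverse. Since $y^{(2)}(m)=m$, the operator $\psi_y'^*m\psi'_y$ is the value at $m$ of the standard left inverse of $\bar y^{(4)}$. By the definition of $Y$, this is the scalar $Y_{\lambda y}/(d_\lambda d_y)$ or its conjugate, according to the orientation convention. Now apply (R2).

The last assertion follows from the mirror image of this computation. ∎

### §2.3. One gluing step

Let $\mathcal A$ and $\mathcal P$ be completely rational. Suppose we have fusion subcategories $\mathcal D\subset\mathrm{Rep}(\mathcal A)$ and $\tilde{\mathcal D}\subset\mathrm{Rep}(\mathcal P)$, and an equivalence $\mathcal D^{rev}\simeq\tilde{\mathcal D}$. Write $\tilde x$ for the image of $\bar x$.

The Longo–Rehren Q-system $\theta=\bigoplus_{x\in\mathcal D}x\boxtimes\tilde x$ is commutative. It therefore defines an irreducible local extension
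$$\mathcal A\otimes\mathcal P\subset\mathcal A^\sharp$$
of index $\dim\mathcal D$ [LR]. The net $\mathcal A^\sharp$ is completely rational, with $\mu_{\mathcal A^\sharp}=\mu_{\mathcal A}\mu_{\mathcal P}/(\dim\mathcal D)^2$ ([KLM], [L]). We identify the vacuum Hilbert space $\mathcal H_{\mathcal A}$ with $\mathcal H_{\mathcal A}\otimes\Omega\subset\mathcal H_{\mathcal A^\sharp}$.

We recall the description of its representations ([LR], [BE], [BKL], [DMNO]). The category $\mathrm{Rep}(\mathcal A^\sharp)$ is the category of local $\theta$-modules, and restriction is the forgetful functor. The free module on an object $\sigma$ is local exactly when $\sigma$ centralizes $\theta$. In that case it is given by the $\alpha$-induced endomorphism $\alpha_\sigma$, which extends $\sigma$ and is localized in the same interval. On such objects $\alpha$-induction is a braided tensor functor which leaves intertwiners unchanged.

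**Lemma 2.2.**

(1) *The functors $\lambda\mapsto\alpha_{\lambda\boxtimes1}$ on $\mathcal D'$ and $\nu\mapsto\alpha_{1\boxtimes\nu}$ on $\tilde{\mathcal D}'$ are fully faithful. Their images are the centralizers of each other in $\mathrm{Rep}(\mathcal A^\sharp)$.*

(2) *Let $\lambda\in\mathrm{Rep}(\mathcal A)$ and $\beta\in\mathrm{Rep}(\mathcal A^\sharp)$ be simple, and suppose $\lambda\boxtimes1$ occurs in the restriction of $\beta$. Then $\lambda\in\mathcal D'$, $\beta\simeq\alpha_{\lambda\boxtimes1}$, and $\lambda\boxtimes1$ occurs exactly once.*

*Proof.* Ad (1): The unit is the only summand of $\theta$ with trivial second factor. So the morphisms between the free modules on $\lambda_1\boxtimes1$ and $\lambda_2\boxtimes1$ are
$$\mathrm{Hom}\big(\lambda_1\boxtimes1,\ \theta\,(\lambda_2\boxtimes1)\big)=\mathrm{Hom}(\lambda_1,\lambda_2).\tag{2}$$
The same argument applies to $\mathcal P$, and this proves full faithfulness.

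The two images centralize each other. By (R2) the product of their dimensions is $\mu_{\mathcal A}\mu_{\mathcal P}/(\dim\mathcal D)^2=\mu_{\mathcal A^\sharp}$. By (R2) again, each is the whole centralizer of the other.

Ad (2): By formula (2) the free module on $\lambda\boxtimes1$ is simple. By Frobenius reciprocity it is isomorphic to $\beta$, and the multiplicity is one. In particular it is local, so $\lambda\boxtimes1$ centralizes $\theta$. This means $\lambda\in\mathcal D'$. ∎

The next lemma will control the $\mu$-index of the limit. The uniformity of its constant is essential.

**Lemma 2.3.** *Let $p$ be the projection of $\mathcal H_{\mathcal A^\sharp}$ onto $\mathcal H_{\mathcal A}$. For every simple $x\in\mathcal D$ there is $w_x\in\mathcal A^\sharp(E)$ with*
$$p\,w_x\,p=\psi_x\ \text{ on }\mathcal H_{\mathcal A},\qquad \|w_x\|\le C,$$
*where $C$ depends only on $\mathcal P$ and on the intervals.*

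*Proof.* Choose the representatives $\nu^{(k)}$ and the isometries $\psi_\nu$ for the simple objects of $\mathrm{Rep}(\mathcal P)$ once and for all. By the Reeh–Schlieder theorem we can also fix $c_\nu\in\mathcal P(I_1)$ with $\langle c_\nu\psi_\nu\Omega,\Omega\rangle=1$.

Let $J$ be a bounded interval containing $J_1$ and $J_3$. Put $N=(\mathcal A\otimes\mathcal P)(J)$ and $M=\mathcal A^\sharp(J)$, and let $\epsilon:M\to N$ be the vacuum preserving conditional expectation. Set
$$\sigma=x^{(1)}\otimes\tilde x^{(1)},\qquad\bar\sigma=\bar x^{(3)}\otimes\bar{\tilde x}^{(3)},\qquad R=\psi_x\otimes\psi_{\tilde x}.$$
The isometry $R$ spans $\mathrm{Hom}(\mathrm{id},\sigma\bar\sigma)$.

Both $\sigma$ and $\bar\sigma$ occur once in $\theta$. So there are isometries $v\in\mathcal A^\sharp(J_1)$ and $\bar v\in\mathcal A^\sharp(J_3)$ with
$$vt=\sigma(t)v,\qquad \bar vt=\bar\sigma(t)\bar v\qquad(t\in N),$$
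and each of these relations has a one-dimensional space of solutions in $M$. The element $v^*R$ satisfies the second relation, so $v^*R=\kappa\bar v$ for a scalar $\kappa$.

The element $\epsilon(vv^*)$ commutes with $\sigma(N)$ and is therefore a scalar. By the Pimsner–Popa inequality,
$$|\kappa|^2=\epsilon(R^*vv^*R)=\epsilon(vv^*)\ge(\dim\mathcal D)^{-1}\ge\mu_{\mathcal P}^{-1}.$$
Next, $\epsilon(v\bar v)$ belongs to $\mathrm{Hom}(\mathrm{id},\sigma\bar\sigma)$, and $R^*\epsilon(v\bar v)=\epsilon((v^*R)^*\bar v)=\bar\kappa$. Thus
$$\epsilon(v\bar v)=\bar\kappa\,\psi_x\otimes\psi_{\tilde x}.$$

Put $w_x=\bar\kappa^{-1}(1\otimes c_{\tilde x})\,v\bar v$, which lies in $\mathcal A^\sharp(E)$. Compression to $\mathcal H_{\mathcal A}\otimes\mathcal H_{\mathcal P}$ implements $\epsilon$. Compressing further to $\mathcal H_{\mathcal A}\otimes\Omega$ gives $pw_xp=\psi_x$. We may take $C=\mu_{\mathcal P}^{1/2}\max_\nu\|c_\nu\|$. ∎

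## §3. A class of nets with prescribed representations

### §3.1. The construction

**Definition.** A unitary braided fusion category is *reversible* if it is a fusion subcategory of a modular category $\mathcal C$ for which there are completely rational nets $\mathcal P^\pm$ with $\mathrm{Rep}(\mathcal P^+)\simeq\mathcal C$ and $\mathrm{Rep}(\mathcal P^-)\simeq\mathcal C^{rev}$.

Throughout §3, $\mathcal A_1$ is a completely rational net, and $\mathcal B\subset\mathrm{Rep}(\mathcal A_1)$ is a fusion subcategory whose centralizer $\mathcal D$ is reversible. Fix $\mathcal D\subset\mathcal C$ and $\mathcal P^\pm$ as in the definition, and let $\mathcal F$ be the centralizer of $\mathcal D$ in $\mathcal C$. For $k\ge2$ let $\mathcal P_k$ be a copy of $\mathcal P^-$ if $k$ is even, and a copy of $\mathcal P^+$ if $k$ is odd.

We define completely rational nets $\mathcal A_n$ and fully faithful braided functors
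$$\mathcal B\to\mathrm{Rep}(\mathcal A_n),\qquad b\mapsto b_n,$$
so that the centralizer $\mathcal D_n$ of the image satisfies
$$\mathcal D_n\simeq\mathcal D\quad(n\text{ odd}),\qquad\mathcal D_n\simeq\mathcal F^{rev}\quad(n\text{ even}).$$
These data are given for $n=1$. Suppose they are defined for $n$. Then $\mathcal D_n^{rev}$ is a subcategory of $\mathrm{Rep}(\mathcal P_{n+1})$. Its centralizer there is $\mathcal F^{rev}$ if $n$ is odd, and $\mathcal D$ if $n$ is even, by (R2). Let
$$\mathcal A_{n+1}\supset\mathcal A_n\otimes\mathcal P_{n+1}$$
be the extension of §2.3 along $\mathcal D_n$, and put $b_{n+1}=\alpha_{b_n\boxtimes1}$. Lemma 2.2(1) completes the induction. By (R2),
$$\mu_{\mathcal A_n}=\dim\mathcal B\cdot\dim\mathcal D_n\le\dim\mathcal B\cdot\dim\mathcal C.\tag{3}$$

The vacuum Hilbert spaces form an increasing sequence $\mathcal H_1\subset\mathcal H_2\subset\cdots$, with a common vacuum vector and compatible representations of $\mathbf G$. Let $\mathcal H$ be the completion of their union, and let $p_n$ be the projection onto $\mathcal H_n$.

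The algebra $\mathcal A_n(I)$ acts normally and compatibly on all $\mathcal H_m$ with $m\ge n$. So it acts normally on $\mathcal H$ and commutes with these $p_m$. Define
$$\mathcal A_{\mathcal B}(I)=\bigvee_n\mathcal A_n(I).$$

**Proposition 3.1.** *$\mathcal A_{\mathcal B}$ is a strongly additive net.*

*Proof.* Isotony, locality, covariance, positivity of the energy and cyclicity of $\Omega$ pass to the union. If $\xi$ is $\mathbf G$-invariant, then $p_n\xi\in\mathbb C\Omega$ for all $n$, so $\xi\in\mathbb C\Omega$.

Let $K_1,K_2$ be obtained by removing a point from $I$. Then $\mathcal A_{\mathcal B}(K_1)\vee\mathcal A_{\mathcal B}(K_2)$ contains $\mathcal A_n(K_1)\vee\mathcal A_n(K_2)=\mathcal A_n(I)$ for every $n$. ∎

### §3.2. The representations

**Proposition 3.2.** *There is a fully faithful braided tensor functor $\mathcal B\to\mathrm{Rep}(\mathcal A_{\mathcal B})$, $b\mapsto\rho_b$, such that $\rho_b$ extends every $b_n$.*

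*Proof.* Let $b$ be localized in a bounded interval $I$. Given an interval $J\subset S^1$, choose a local unitary $u_J$ of $\mathcal A_1$ which transports $b$ to a bounded interval disjoint from $J$. Since $\alpha$-induction preserves intertwiners and localization, $u_J$ does the same for every $b_n$. So the representation $b_n$ is given on $\mathcal A_n(J)$ by $\mathrm{Ad}\,u_J^*$.

Define $\rho_b$ on $\mathcal A_{\mathcal B}(J)$ to be $\mathrm{Ad}\,u_J^*$. These maps are normal. They are consistent on every $\mathcal A_n$, so they define a representation localized in $I$. The subspace $\mathcal H_n$ reduces $\rho_b(\mathcal A_n)$ and carries $b_n$.

By normality, $\rho_a\rho_b=\rho_{ab}$ and $\mathrm{Hom}(a,b)\subset\mathrm{Hom}(\rho_a,\rho_b)$. Hence solutions of the conjugate equations persist, and $\rho_b$ has finite index. The braiding is computed from the same transporters, so it is preserved.

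Let $t\in\mathrm{Hom}(\rho_a,\rho_b)$. Then $p_ntp_n$ intertwines $a_n$ and $b_n$ on $\mathcal H_n$. It is therefore the restriction of a unique $s_n\in\mathrm{Hom}(a,b)$. Compressing to $\mathcal H_1$ gives $s_n=s_1$, and hence $t=s_1$. So the functor is fully faithful.

It remains to prove covariance, for which we may take $b$ simple. Let $U_n$ implement the covariance of $b_n$ on $\mathcal H_n$. By Lemma 2.2(2), $\mathcal H_n\otimes\mathcal H_{\mathcal P_{n+1}}$ is the whole $(b_n\boxtimes1)$-isotypic subspace of $\mathcal H_{n+1}$. The representation $U_{n+1}$ permutes the finitely many isotypic subspaces, so it preserves each of them because $\mathbf G$ is connected. By uniqueness of the implementation it acts on this subspace as $U_n\otimes U_{\mathcal P_{n+1}}$. Thus $U_{n+1}$ extends $U_n$. The limit has positive energy and implements the covariance of $\rho_b$. ∎

To see that there are no further representations, we show that a vector of finite energy is nearly in the vacuum on the far end of the chain.

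Let $\pi$ be a covariant representation of $\mathcal A_{\mathcal B}$ on $\mathcal H_\pi\neq0$. For $k>n$, the local algebras of $\pi(\mathcal P_k)$ commute with all local algebras of $\pi(\mathcal A_n)$. This is clear for two intervals contained in a common one, and follows in general by strong additivity.

By (R1) the restriction of $\pi$ to $\mathcal P_k$ has the form $\bigoplus_\nu\mathcal H_\nu\otimes M_\nu$. Let $e_k\in\pi(\mathcal P_k)''$ be the projection onto the subspace $\Omega\otimes M_1$ of the vacuum component. The $e_k$ commute with each other, and $e_k$ commutes with $\pi(\mathcal A_n)$ for $k>n$.

**Lemma 3.3.** *There is an $n$ with $\bigwedge_{k>n}e_k\ne0$.*

*Proof.* Let $\delta>0$ be a lower bound for the nonzero eigenvalues of $L_0$ in the finitely many irreducible representations of $\mathcal P^\pm$.

Fix $m$, and decompose $\mathcal H_\pi=\bigoplus_\nu\mathcal H_\nu\otimes M_\nu$ under $\mathcal P_2\otimes\cdots\otimes\mathcal P_m$. Let $U_\nu$ implement the covariance of $\nu$. Then $U_\pi(g)\big(\bigoplus_\nu U_\nu(g)^*\otimes1\big)$ commutes with this subnet. It follows that
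$$U_\pi=\bigoplus_\nu U_\nu\otimes V_\nu$$
for unitary representations $V_\nu$ of $\mathbf G$.

Since $U_\pi$ has positive energy, the conformal Hamiltonian of each $V_\nu$ is bounded below. It is then nonnegative. Indeed, conjugating it by dilations and rescaling shows that the generators of translations and of special conformal transformations are nonnegative, and the conformal Hamiltonian is half their sum. Hence, as quadratic forms,
$$L_0^\pi\ge\delta\sum_{k=2}^m(1-e_k).$$

This holds for every $m$. So $\sum_{k\ge2}\|(1-e_k)\xi\|^2<\infty$ for a unit vector $\xi$ in the domain of $L_0^\pi$. Choose $n$ so that the sum over $k>n$ is less than $1$. Since the $e_k$ commute, $\big(\bigwedge_{k>n}e_k\big)\xi\ne0$. ∎

**Proposition 3.4.** *Every irreducible covariant representation $\pi$ of $\mathcal A_{\mathcal B}$ is equivalent to $\rho_b$ for a simple $b\in\mathcal B$.*

*Proof.* Put $T_m=\big(\bigwedge_{k>m}e_k\big)\mathcal H_\pi$. This subspace is invariant under $\pi(\mathcal A_m)$. By Lemma 3.3 and (R1), for some $n$ there is an irreducible $\mathcal A_n$-subspace $K_n\subset T_n$.

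Suppose that $K_m\subset T_m$ is an irreducible $\mathcal A_m$-subspace, of type $\lambda$. Since $e_{m+1}$ fixes it, $K_m$ generates a copy of $\lambda\boxtimes1$ under $\mathcal A_m\otimes\mathcal P_{m+1}$, in which it is the subspace $\mathcal H_\lambda\otimes\Omega$.

Decompose $\pi$ into irreducible representations of $\mathcal A_{m+1}$ and apply Lemma 2.2(2). We find that $\lambda\in\mathcal D_m'$, so $\lambda\simeq b_m$ for a simple $b\in\mathcal B$ by (R2). Moreover $b_{m+1}$ is the only irreducible representation of $\mathcal A_{m+1}$ containing $\lambda\boxtimes1$, and it contains it once. So our copy of $\lambda\boxtimes1$ corresponds to a line in the multiplicity space of $b_{m+1}$. Hence $K_m$ generates an irreducible $\mathcal A_{m+1}$-subspace $K_{m+1}\subset T_{m+1}$ of type $b_{m+1}$.

We obtain $K_n\subset K_{n+1}\subset\cdots$, with the same $b$ throughout. The closure of the union is invariant under every $\pi(\mathcal A_m)$. By local normality and irreducibility it is $\mathcal H_\pi$.

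Now $K_m$ is the subspace $\mathcal H_{b_m}\otimes\Omega$ of the unique copy of $b_m\boxtimes1$ in $K_{m+1}$. The same description applies to $\mathcal H_m\subset\mathcal H_{m+1}$ in the representation $\rho_b$. So every unitary $\mathcal A_{m+1}$-intertwiner $K_{m+1}\to\mathcal H_{m+1}$ maps $K_m$ onto $\mathcal H_m$. By Schur's lemma the phases of these intertwiners can be chosen so that each extends the previous one. Their limit intertwines $\pi$ and $\rho_b$ on each $\mathcal A_m(J)$, and hence on $\mathcal A_{\mathcal B}(J)$. ∎

### §3.3. The $\mu$-index

**Proposition 3.5.** *For every $E$ as in §2.2,*
$$[\hat{\mathcal A}_{\mathcal B}(E):\mathcal A_{\mathcal B}(E)]=\dim\mathcal B/\dim Z_2(\mathcal B).$$

*Proof.* Write $\mathcal A=\mathcal A_{\mathcal B}$ and $\mathcal Z=Z_2(\mathcal B)$. For simple $b\in\mathcal B$ choose $\psi_b$ and $\psi'_b$ in $\mathcal A_1$. The same operators serve for $b_n$ and for $\rho_b$. Define a normal unital completely positive map $\Phi:\hat{\mathcal A}(E)\to B(\mathcal H)$ by
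$$\Phi(t)=\frac1{\dim\mathcal B}\sum_{b\in\mathcal B}d_b^2\,\psi_b'^*\,t\,\psi'_b .$$
It is an $\mathcal A(E)$-bimodule map, because $\psi'_b$ commutes with $\mathcal A(E)$.

*Step 1: $\Phi$ is a conditional expectation onto $\mathcal A(E)$.*

Let $t\in\hat{\mathcal A}(E)$. On $\mathcal H_n$ the operator $p_ntp_n$ commutes with $\mathcal A_n(E')$. By (R3) it has an expansion $\sum_\lambda a_{n,\lambda}\psi_\lambda$ over the simple objects of $\mathrm{Rep}(\mathcal A_n)$, with $a_{n,\lambda}\in\mathcal A_n(E)$. Since $p_n$ commutes with the $\psi'_b$, Lemma 2.1 gives
$$p_n\Phi(t)p_n=\sum_{x\in\mathcal D_n}a_{n,x}\psi_x\quad\text{on }\mathcal H_n .$$
Let $w_{n,x}\in\mathcal A_{n+1}(E)$ be given by Lemma 2.3, and put
$$t_n=\sum_{x\in\mathcal D_n}a_{n,x}w_{n,x}\in\mathcal A(E).$$
Then $p_nt_np_n=p_n\Phi(t)p_n$.

The sequence $(t_n)$ is bounded. Indeed, the number of terms is at most $\dim\mathcal C$, and the coefficients are bounded by (1) and (3). The $w_{n,x}$ are uniformly bounded because only the two nets $\mathcal P^\pm$ occur. Hence $t_n\to\Phi(t)$ weakly, and $\Phi(t)\in\mathcal A(E)$.

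*Step 2: $\hat{\mathcal A}(E)$ is generated by $\mathcal A(E)$ and the $\psi_b$, $b\in\mathcal B$.*

An operator in the commutant of $\mathcal A(E')\vee\{\psi'_b:b\in\mathcal B\}$ lies in $\hat{\mathcal A}(E)$ and is fixed by $\Phi$. By Step 1 it lies in $\mathcal A(E)$. Taking commutants, we get
$$\hat{\mathcal A}(E')=\mathcal A(E')\vee\{\psi'_b:b\in\mathcal B\}.$$
Lemmas 2.1 and 2.3 also hold with $E$ and $E'$ interchanged, so the same argument proves the claim.

*Step 3: the index.*

Put $M_n=\mathcal A_n(E)_{\mathcal B}$ and $N_n=\mathcal A_n(E)_{\mathcal Z}$, in the notation of (R3). The $M_n$ increase, and by Step 2 they generate $\hat{\mathcal A}(E)$. Since $\mathcal B\cap\mathcal D_n=\mathcal Z$, Lemma 2.1 shows that $\Phi$ restricts to a conditional expectation of $M_n$ onto $N_n$.

The inclusion $N_n\subset M_n$ is irreducible, and by (R3) its index is $r=\dim\mathcal B/\dim\mathcal Z$. So $r^{-1}$ is the best Pimsner–Popa constant of $\Phi$ on each $M_n$. By normality and Kaplansky's density theorem, the inequality $\Phi(t)\ge r^{-1}t$ extends to all positive $t\in\hat{\mathcal A}(E)$. The constant cannot be improved, since it is already optimal on $M_1$. ∎

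Propositions 3.1, 3.2, 3.4 and 3.5 together prove the main theorem.

**Theorem 3.6.** *Let $\mathcal A_1$ be a completely rational net, and let $\mathcal B\subset\mathrm{Rep}(\mathcal A_1)$ be a fusion subcategory whose centralizer is reversible. Then there is a strongly additive net $\mathcal A_{\mathcal B}$ containing $\mathcal A_1$ such that:*

(1) *every irreducible covariant representation of $\mathcal A_{\mathcal B}$ has finite index, and $\mathrm{Rep}(\mathcal A_{\mathcal B})\simeq\mathcal B$ as unitary braided tensor categories;*

(2) *$\mu_{\mathcal A_{\mathcal B}}=\dim\mathcal B/\dim Z_2(\mathcal B)$.*

In particular every reversible category $\mathcal B\subset\mathcal C$ is realized in this way. One takes $\mathcal A_1=\mathcal P^+$, and notes that the centralizer of $\mathcal B$ in $\mathcal C$ is reversible as well.

## §4. Examples and questions

**Corollary 4.1.** *Let $\mathcal B$ be a unitary braided fusion category whose quantum double $Z(\mathcal B)$ is the representation category of a completely rational net. Then $\mathcal B$ is reversible. Hence it is the representation category of a strongly additive net of $\mu$-index $\dim\mathcal B/\dim Z_2(\mathcal B)$.*

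*Proof.* The braiding embeds $\mathcal B$ in $Z(\mathcal B)$. It also gives a tensor equivalence between $\mathcal B$ and the category $\mathcal B^{op}$ with the opposite tensor product. Thus $Z(\mathcal B)^{rev}\simeq Z(\mathcal B^{op})\simeq Z(\mathcal B)$, and one net serves as both $\mathcal P^+$ and $\mathcal P^-$. ∎

**Corollary 4.2.** *Every group-theoretical braided fusion category is reversible, and so is the representation category of a strongly additive net of finite $\mu$-index.*

*Proof.* Its quantum double is a twisted group double, which is realized by a completely rational net by [EG]. The category inherits a unitary structure from the double. By [R] this structure is unique, and the equivalences can be taken unitary. Apply Cor. 4.1. ∎

For example, let a finite group $G$ act by braided autoequivalences on a pointed modular category $\mathcal X$. The equivariantization $\mathcal X^G$ is Morita equivalent to the pointed category $\mathcal X\rtimes G$, so Cor. 4.2 applies to it. Its Müger center is $\mathrm{Rep}(G)$, and the resulting net has $\mu=\dim\mathcal X$.

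This holds even when the obstruction in $H^4(G,\mathbb C^\times)$ to a $G$-crossed braided extension of $\mathcal X$ [ENO] does not vanish. Such an action cannot be induced by automorphisms of a completely rational net, since the twisted representations would provide the extension [M2].

**Corollary 4.3.** *Let a finite group $G$ act properly, in the sense of [X1], on a completely rational net $\mathcal A$. Then the untwisted representations of $\mathcal A^G$ form the whole representation category of a strongly additive net whose $\mu$-index is $\mu_{\mathcal A}$.*

*Proof.* By [X1], $\mathcal A^G$ is completely rational with $\mu$-index $|G|^2\mu_{\mathcal A}$. By [M2] the untwisted representations form the centralizer $\mathcal B$ of $\mathrm{Rep}(G)\subset\mathrm{Rep}(\mathcal A^G)$. So $\dim\mathcal B=|G|\mu_{\mathcal A}$ and $Z_2(\mathcal B)=\mathcal B'=\mathrm{Rep}(G)$. This category is reversible by Cor. 4.2, and Th. 3.6 applies with $\mathcal A_1=\mathcal A^G$. ∎

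Taking $\mathcal A$ holomorphic gives a net with representation category $\mathrm{Rep}(G)$ and $\mu=1$. So without the split property, Haag duality for two intervals does not exclude nontrivial sectors.

Let us also consider the loop group nets $\mathcal A_{SU(N)_k}$. By level-rank duality, $\mathcal A_{SU(N)_k}$ is a normal cofinite subnet of the lattice net $\mathcal A_{SU(Nk)_1}$ [X2]. The latter is normal and cofinite in a holomorphic lattice net, because its lattice embeds primitively in a positive definite even unimodular one. So $\mathcal A_{SU(N)_k}$ is normal and cofinite in a holomorphic net, and by Prop. 4.3 of [B] its coset there realizes the reversed category.

Consequently Th. 3.6 realizes every fusion subcategory of every finite product of the categories $SU(N)_k$, their reverses, and twisted group doubles.

Three questions remain.

1. When $\mathcal B$ is modular, can the net in Th. 3.6 be chosen completely rational? This is the question of [LL] in the setting of nets.
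2. Is the representation category of every completely rational net reversible? A positive answer would remove the hypothesis on the centralizer in Th. 3.6. See [DLRW] for the corresponding conjecture on vertex operator algebras.
3. Does $\mu=\dim\mathcal B/\dim Z_2(\mathcal B)$ hold for every strongly additive net of finite $\mu$-index whose representations form a fusion category $\mathcal B$?
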